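\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\sd{\operatorname{sd}}
\def\e{\mathbf e}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Toric weak factorization in polynomially many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Morelli and W\l odarczyk, any two smooth fans in $\RR^n$ with the same support are connected by smooth star subdivisions and their inverses. We prove that, for every fixed $n$, the number of steps can be bounded by a polynomial in the largest coordinate of a ray generator. The generators of the intermediate fans satisfy the same bound. The degree of such a polynomial is at least $n-1$.
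\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

The weak factorization theorem of Morelli \cite{Mor} and W\l odarczyk \cite{Wlo} decomposes a proper equivariant birational map of smooth toric varieties into blowups and blowdowns along orbit closures. It underlies the factorization of arbitrary birational maps in characteristic $0$ \cite{AKMW}, and the problem of making such factorizations effective goes back to \cite{Mat}. Oda's stronger conjecture, in which all blowups come first, has recently been proved in dimension $3$ \cite{TZ}. Its weighted version holds in all dimensions \cite{AP}.

This paper is about the length of a factorization. The known proofs lower the determinants of certain cones in stages. A stage may lower a determinant by only $1$ while multiplying the number of cones, so these proofs give no polynomial estimate, and we know of none in the literature for $n\ge3$. Even for the simpler task of resolving one simplicial cone by short vectors, a polynomial bound is fairly recent \cite{BvT,vT}. We show that two smooth fans in $\RR^n$ with the same support, whose ray generators lie in $[-H,H]^n$ with $H\ge2$, are connected in at most $H^{C(n)}$ steps (Theorem \ref{main}). No bound of smaller than polynomial order is possible (Remark \ref{lower}).

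The main step is to adapt a whole path of fans to a hyperplane at polynomial cost (Theorem \ref{cutting}). For a single fan, and without an estimate, this is the Euclidean algorithm of De Concini and Procesi \cite{DP}. We use instead an analogue of the binary gcd algorithm, which passes to a sublattice of index $2$ at each step. (Powers of $2$ also play a special role in \cite{BvT,vT}.) The classical reduction to the diagonal then replaces the many walls of a fan in $\RR^n$ by $n$ hyperplanes in $\RR^{2n}$. The theorem of Morelli and W\l odarczyk is used, but only for finitely many pairs of fans for each $n$.

\subsection{Fans}\label{Fans}
We refer to \cite{CLS} for generalities. Fans are finite and consist of pointed rational cones. They need not be complete or pure. The support of $\Sigma$ is denoted by $|\Sigma|$, and a refinement always has the same support. A cone also stands for the fan of its faces.

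Let $\Lambda\subset\ZZ^n$ be a sublattice of finite index. A fan is \emph{$\Lambda$-smooth} if each of its cones is spanned by a part of a basis of $\Lambda$. Its \emph{generators} are the primitive vectors of $\Lambda$ on its rays, and its \emph{norm} is the largest absolute value of a coordinate of a generator. When no lattice is specified, $\Lambda=\ZZ^n$.

We treat a smooth fan as a simplicial complex on its generators. Thus the 2-cones are \emph{edges}, $abc$ is the cone spanned by $a,b,c$, and $*$ is the join. The sum of the generators of a cone $\tau$ is denoted by $b_\tau$. \emph{Starring} $\tau$ means the star subdivision at $b_\tau$. Starring all cones in the order of decreasing dimension gives the barycentric subdivision $\sd\Sigma$.

\subsection{Paths and rounds}\label{Paths}
A \emph{path} is a sequence of smooth fans in which any two neighbors are equal or differ by one starring. Its \emph{size} is the maximum of $2$, its length, and the norms of its members. If a set is a union of cones in every member of a path, then the restrictions to this set again form a path.

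\begin{proposition}\label{known}
\begin{enumerate}[\rm(a)]
\item Every fan has a smooth refinement.
\item Any two smooth fans with the same support are joined by a path.
\item The starring of $\tau\in\Sigma$ can be replaced by a path of length at most $2^{\dim\tau}$, consisting of refinements of $\Sigma$, in which only edges are starred and every new generator is $b_\rho$ for a face $\rho\subset\tau$.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Theorem 11.1.9]{CLS}. Part (b) is the weak factorization theorem \cite{Mor,Wlo}; see also \cite{AMR}. Part (c) is standard and follows by induction: if $\tau=\rho*u$, then starring $\tau$ and then $\rho$ has the same result as starring $\rho$ and then the edge $b_\rho u$.

A \emph{round} is the simultaneous starring of a family of cones, no two of which lie in a common cone, or the inverse operation. The family may be empty. A sequence of rounds is a \emph{chain}. For instance, $\Sigma$ and $\sd\Sigma$ are joined by a chain of at most $n$ rounds. A fan of norm at most $N$ has at most $(2N+1)^n$ rays and at most $(2N+1)^{n^2}$ cones. In particular, a chain of at most $N$ rounds between fans of norm at most $N$ yields a path of size $N^{O(1)}$. Here and below $N\ge2$, and the implied constants depend only on $n$.

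\section{Refinements of bounded complexity}\label{Bounded}

Let $\Sigma'$ refine $\Sigma$, the two fans being smooth for possibly different lattices. Expand each generator of $\Sigma'$ in the generators of a cone of $\Sigma$ containing it. The largest coefficient that occurs is the \emph{complexity} of $\Sigma'$ over $\Sigma$.

The next lemma is uniform in the number of cones. The method of proof, which identifies isomorphic cones and subdivides barycentrically, is that of Abramovich and Temkin \cite{AT}.

\begin{lemma}\label{bounded}
There is a constant $\kappa=\kappa(n)$ with the following property. Let $\Lambda'\subset\Lambda$ have index at most $2$, let $\Sigma$ be $\Lambda'$-smooth, and let $\Sigma_1,\Sigma_2$ be $\Lambda$-smooth refinements of $\Sigma$ of complexity at most $2n$. Then $\sd^2\Sigma_1$ and $\sd^2\Sigma_2$ are joined by a chain of at most $\kappa$ rounds such that:
\begin{enumerate}[\rm(i)]
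\item only edges are starred;
\item every member is a $\Lambda$-smooth refinement of $\Sigma$ of complexity at most $\kappa$;
\item the graph of every member has chromatic number at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the generators of $\Sigma$. This identifies each $r$-cone $\tau\in\Sigma$ with $\RR_+^r$. The \emph{type} of $\tau$ consists of $r$, the lattice $\Lambda\cap\RR\tau$, and the restrictions of $\Sigma_1,\Sigma_2$ to $\tau$, all read in $\RR^r$. For fixed $n$ there are finitely many possible types.

Two cones of the same type are related by an order preserving linear isomorphism. These isomorphisms are closed under composition, inversion, and restriction to faces. We call points or cones \emph{equivalent} if they correspond under one of them. A refinement of $\Sigma$ is \emph{invariant} if all of them respect it. The fans $\Sigma_i$, $\sd\Sigma_i$, and $\sd^2\Sigma_i$ are invariant.

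The generators of a cone of $\sd\Sigma_i$, or of $\sd^2\Sigma_i$, come from cones of different dimensions and so are pairwise inequivalent. Moreover, two cones of $\sd^2\Sigma_i$ with equivalent generators are equivalent. Indeed, they correspond to flags $\rho_1\subset\dots\subset\rho_s$ and $\rho'_1\subset\dots\subset\rho'_s$ in $\sd\Sigma_i$, with $\rho_j$ equivalent to $\rho_j'$. The equivalence $\rho_s\to\rho'_s$ takes $\rho_j$ to $\rho_j'$, because distinct faces of $\rho_s'$ are inequivalent.

Consequently, the equivalence classes of cones of $\sd^2\Sigma_i$ form an abstract simplicial complex. Realize it as a fan $F_i$ of coordinate cones, with one coordinate for each vertex. The natural map $|\Sigma|\to|F_i|$ is a lattice preserving isomorphism on every cone of $\sd^2\Sigma_i$. Pulling back identifies the refinements of $F_i$ with the invariant refinements of $\sd^2\Sigma_i$. Notice also that \emph{every} fan with support $|F_i|$ refines $F_i$: a convex cone in $|F_i|$ lies in any coordinate cone containing one of its relative interior points.

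The intersections of the cones of $\sd^2\Sigma_1$ with those of $\sd^2\Sigma_2$ form an invariant fan. Proposition \ref{known}(a), applied on $|F_1|$, gives an invariant $\Lambda$-smooth refinement $W$ of it. By Proposition \ref{known}(b,c), we can join $F_i$ to the image of $W$ by a path in which only edges are starred. Each step pulls back to a round. Coloring a generator by its image gives a proper coloring of each fan so obtained.

All choices were made on $|F_1|$ and $|F_2|$, for data that depend only on the set of types occurring in $\Sigma$. There are finitely many such sets, whence the uniform bound.
\end{proof}

\section{Halving a linear form}\label{Halving}

In this section $h:\Lambda\to\ZZ$ is a surjective linear form and $\Lambda'=h^{-1}(2\ZZ)$. A vector $u\in\Lambda$ is called even, odd, positive, or negative if $h(u)$ is so. The \emph{weight} of an edge $uv$ is $\max(0,-h(u)h(v))$. The weight of a $\Lambda$-smooth fan is the largest weight of an edge, or $0$ if there are no edges. It vanishes if and only if $h$ changes sign on no cone.

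Our goal is to turn a chain of $\Lambda$-smooth fans into a chain of $\Lambda'$-smooth fans whose weight, measured by $h/2$, is half as large. Lemma \ref{bounded} loses too large a factor in the weight, so here the rounds have to be constructed by hand.

\subsection{Square moves}
Let $ab$ be an edge of a $\Lambda$-smooth fan. We consider two kinds of \emph{square moves} at $ab$. Each comes with a relation
$$
a+b=c+d
$$
and with a complex $\Gamma$, called the \emph{link} of the move.
\begin{enumerate}[\rm(i)]
\item The starring of $ab$. Here $c=a+b$, $d=0$, and $\Gamma$ is the link of $ab$.
\item The \emph{flop}. Here $c,d$ are generators and the link of $ab$ is $(c*\Gamma)\cup(d*\Gamma)$. The move replaces $abc*\Gamma$ and $abd*\Gamma$ by $acd*\Gamma$ and $bcd*\Gamma$.
\end{enumerate}
A flop can be \emph{split} into the starring of $ab$ and the inverse of the starring of $cd$. Splitting may double the weight, which is why we keep flops as separate moves.

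A \emph{square round} $(\Sigma,\Sigma')$ is a family of square moves of the same kind, at edges no two of which lie in a common cone. Chains may traverse square rounds in either direction. The \emph{cells} of the round are the sets $(\{a,b,c,d\}\setminus\{0\})\cup\gamma$, for its moves and $\gamma\in\Gamma$, together with the generating sets of the unchanged cones. Any two elements of a cell form an edge of $\Sigma$ or of $\Sigma'$.

If $\Sigma$ and $\Sigma'$ both refine a fan $F$, then every cell lies in a cone of $F$. For a cell of a move, take the cone of $F$ containing $a+b+b_\gamma=c+d+b_\gamma$ in its relative interior.

All colorings of generators are assumed to be proper and such that the color of $u$ determines the parity and the sign of $h(u)$. The latter requirement multiplies the number of colors by at most $5$. A \emph{coloring of a round} is a common coloring of its two fans; it is injective on cells. A colored round is \emph{uniform} if the colors of $a,b,c,d$ are the same for all its moves. Any $k$-colored round is a chain of at most $k^4$ uniform ones, with no additional edges.

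Given a $k$-colored square round $(\Sigma,\Sigma')$, we call a chain of square rounds constructed from it \emph{controlled} if:
\begin{enumerate}[\rm$\centerdot$]
\item its length, the number of colors needed for each of its rounds, and the factor by which the norms have grown are bounded in terms of $k$ and $n$;
\item its members refine every fan that is refined by both $\Sigma$ and $\Sigma'$.
\end{enumerate}
The second condition holds whenever each new cone lies in the cone spanned by a cell. This will be clear in all constructions below.

\subsection{Tame moves}
A square move is \emph{tame} if, after possibly interchanging $a$ with $b$ or $c$ with $d$, one of the following holds:
\begin{enumerate}[\rm(T1)]
\item $a,b,c,d$ are even;
\item $a,c$ are odd and $b,d$ are even;
\item $d=0$, and $a,b$ are odd and of opposite signs;
\item $d=0$, and $a,b$ are odd and have the same sign as each other and as all odd generators of $\Gamma$.
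\end{enumerate}
The \emph{reduced weight} is defined as the weight, except that an edge with two even ends counts with half of its weight.

\begin{lemma}\label{tame}
Let $(\Sigma,\Sigma')$ be a $k$-colored square round between fans of weight at most $\omega$. Then $\Sigma$ and $\Sigma'$ are joined by a controlled chain of uniform rounds of tame moves, whose members have reduced weight at most $\omega$.
\end{lemma}

\begin{proof}
We can assume that the round is uniform, and we can make the new rounds uniform at the end. If the moves are not of type (T1) or (T2), then both vectors on one side of the relation are odd. Reversing the round if it consists of flops, we assume that $a,b$ are odd.

\medskip\noindent\emph{Clearing the link.} Suppose that $a,b,c$ are positive and $h(d)\ge0$. Fix an odd negative color, and let $w$ denote generators of this color. In both $\Sigma$ and $\Sigma'$, star first all edges colored like $aw$ and then all edges colored like $cw$. Call the results $\Sigma_1$ and $\Sigma_1'$.

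These starrings are of type (T2) or (T3). They do not increase the weight, because the value of $h$ at a new generator lies between its values at the ends of the starred edge.

Put $A=a+w$ and $C=c+w$, and give these generators two new colors. We claim that $\Sigma_1'$ is obtained from $\Sigma_1$ by two square rounds, with the relations
\begin{equation}\label{two}
a+b=c+d\qquad\text{and then}\qquad A+b=C+d.
\end{equation}
This has to be checked only in the cells of moves that contain some $w$, and we omit the other generators of $\Gamma$ from the notation. For flops the three successive lists of cones are
\begin{align*}
&abcA,\ abdA,\ AbcC,\ AbCw,\ Abdw;\\
&acdA,\ bcdA,\ AbcC,\ AbCw,\ Abdw;\\
&acdA,\ CdAc,\ Cdbc,\ CdAw,\ Cdbw.
\end{align*}
For starrings they are
$$
abA,\ Abw;\qquad acA,\ cbA,\ Abw;\qquad acA,\ cAC,\ cbC,\ ACw,\ Cbw.
$$
(The latter identity is the basic step of Algorithm A in \cite{DK}.) In both cases the first list is that of $\Sigma_1$ and the last is that of $\Sigma_1'$. Every edge of the middle fan belongs to $\Sigma_1$ or $\Sigma_1'$, so its weight is at most $\omega$.

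The second round in (\ref{two}) is of type (T2), since $A$ is even and $b$ is odd. The first round has the original relations, but in its links each $w$ is replaced by the even generator $A$. We repeat the construction for this first round with the other original odd negative colors, one at a time. In the end we have a controlled chain of weight at most $\omega$ in which all rounds but one are tame. The remaining round has the original relations and no odd negative generator in its links. The same applies with all signs reversed.

\medskip\noindent\emph{Starrings.} If $a,b$ have opposite signs, the moves are of type (T3). Otherwise, clearing the link leaves a round of type (T4).

\medskip\noindent\emph{Flops.} Put $s=a+b$. If $h(a)h(b)\le0$ or $h(c)h(d)\le0$, then $h(s)$ lies between the values of $h$ at two of $a,b,c,d$. Splitting the flops does not increase the weight, and we are reduced to starrings.

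Otherwise $a,b,c,d$ have the same sign, say positive. Clear the link and then split the remaining flops. The resulting starrings are of type (T1) or (T4). A new edge of positive weight has the form $sz$, where $z$ is a negative generator of the link. Both $s$ and $z$ are even, so the reduced weight of $sz$ is
$$
\tfrac12\big(h(a)+h(b)\big)|h(z)|\le\omega.\qedhere
$$
\end{proof}

\subsection{Passing to the sublattice}\label{Sublattice}
Let $\Sigma$ be a colored $\Lambda$-smooth fan. A linear order of the odd colors is \emph{admissible} if the positive colors precede the negative ones. Given such an order, star all edges with two odd ends, in the order of decreasing distance between the two colors. The new generators are even, so in the end every cone has at most one odd generator. Doubling that generator gives a part of a basis of $\Lambda'$. We obtain a $\Lambda'$-smooth refinement $V(\Sigma)$ of complexity at most $2$.

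Explicitly, let $\tau\in\Sigma$ have odd generators $u_1<\dots<u_r$, where $r\ge1$. The maximal cones of $V(\tau)$ correspond to the sequences of intervals that start with $[1,r]$, lose one endpoint at each step, and end with a single point. Such a cone is generated by the even generators of $\tau$ and the \emph{sums} $u_i+u_j$, where $[i,j]$ runs through the sequence.

We say that two sums \emph{clash} if one has two positive summands and the other has two negative summands. The intervals are nested and the order is admissible, so no cone of $V(\Sigma)$ has clashing generators.

\begin{lemma}\label{weight}
Let $S$ be a cone or a cell in which every pair of generators has reduced weight at most $\omega$. Let each of $p,q$ be an even generator of $S$ or a sum of two, possibly equal, odd generators of $S$. Unless $p$ and $q$ clash, we have
$$
-\frac{h(p)}2\cdot\frac{h(q)}2\le\frac\omega2.
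$$
\end{lemma}

\begin{proof}
We can assume $h(p)>0>h(q)$. If $p,q$ are both even generators, this is the definition of the reduced weight. Otherwise, let $u$ be $p$ itself or its summand with the larger value of $h$, and let $v$ be $q$ itself or its summand with the smaller value. One of $u,v$ is odd, so $-h(u)h(v)\le\omega$. The ratios $h(p)/h(u)$ and $h(q)/h(v)$ are at most $2$, and both can exceed $1$ only if $p,q$ clash.
\end{proof}

We need one more description of $V$. It is a form of the familiar correspondence between triangulations of a prism and permutations.

Let $ac$ be an edge whose ends have consecutive odd colors, and let $\Gamma$ be a subcomplex of its link. Put $\delta=c-a$ and $B=V(a*\Gamma)$. A \emph{schedule} is an ordering of the list that contains the color of $a$ twice and every other odd color, except that of $c$, once. We go through the schedule. At the color of $w$ we move each generator $a+w$ of $B$ from its current position $p$ to $p+\delta$, and we record the join of the edge $\{p,p+\delta\}$ with the link of that generator, in its current position. In particular, $2a$ is moved twice, to $a+c$ and then to $2c$. The recorded cones form the \emph{sweep} of $B$.

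\begin{lemma}\label{sweep}
If $a<c$, then $V(ac*\Gamma)$ is the sweep for the increasing schedule. If $c<a$, it is the sweep for the decreasing schedule.
\end{lemma}

\begin{proof}
Reversing the order does not change the description by intervals, so assume $a<c$. Take a maximal cone of $V(\tau)$, where $\tau\supset ac$. Substituting $a$ for $c$ identifies exactly two consecutive sums and produces a cone of $B$. There are three cases.
\begin{enumerate}[\rm$\centerdot$]
\item The two sums are $a+w,c+w$ with $w>c$. The other sums involving $a$ or $c$ are $a+w'$ with $w'>w$ and $c+w'$ with $c\le w'<w$.
\item They are $c+w,a+w$ with $w<a$. The others are $c+w'$ with $w'<w$ and $a+w'$ with $w<w'\le a$.
\item They are $a+c$ and one of $2a,2c$. The others are $a+w'$ with $w'>c$ or $c+w'$ with $w'<a$.
\end{enumerate}
In each case one generator is being moved, and exactly the generators with smaller colors have been moved before it. Conversely, a sequence of intervals for $B$ and a choice of one such move determine a sequence of intervals as listed.
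\end{proof}

Suppose that two consecutive entries of a schedule move distinct adjacent generators, first $p\mapsto p+\delta$ and then $q\mapsto q+\delta$. Let $\Gamma'$ be the current link of the edge $pq$. In the sweep, the link of $\{p+\delta,q\}$ is $(p*\Gamma')\cup((q+\delta)*\Gamma')$. Hence interchanging the two entries amounts to the flops
\begin{equation}\label{interchange}
(p+\delta)+q=p+(q+\delta).
\end{equation}

\begin{proposition}\label{halving}
Let $(\Sigma,\Sigma')$ be a $k$-colored square round between $\Lambda$-smooth fans of weight at most $\omega$. Form $V(\Sigma)$ and $V(\Sigma')$ with respect to arbitrary $k$-colorings and admissible orders. Then they are joined by a controlled chain of $\Lambda'$-smooth fans whose weights with respect to $h/2$ are at most $\omega/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{tame}, it is enough to treat a uniform round of tame moves between fans of reduced weight at most $\omega$. Below, each new cell consists of even generators and sums taken from one old cell. So we can color a sum by the pair of colors of its summands, and by Lemma \ref{weight} we only have to avoid clashes.

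\medskip\noindent\emph{Changing the order.} We first join the fans $V(\Sigma)$ given by two colorings and orders. Passing to the product coloring, we can assume that only the orders differ. Two admissible orders are connected by boundedly many transpositions of consecutive colors of the same sign.

Such a transposition changes $V(\Sigma)$ only in the stars of the edges $ac$ with these two colors. By Lemma \ref{sweep}, it reverses the schedule there. We carry out the reversal by interchanging consecutive entries of different colors, simultaneously in all these stars. In (\ref{interchange}) the sum $p+\delta$ involves $c$ and $q$ involves $a$. So all cones containing both lie in the star of $ac$, and each interchange is a round of flops of the whole fan. No clash arises: $a$ and $c$ have the same sign, and substituting $a$ for $c$ takes every cone of a sweep to a cone of $B$.

\medskip\noindent\emph{Performing the round.} We may now use the coloring of the round and any convenient admissible order.

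For type (T1), the fans $V(\Sigma)$ and $V(\Sigma')$ differ by the same moves, with links $V(\Gamma)$.

For type (T3), put the colors of $a,b$ at the two ends of the order. For type (T4), put them at the two ends of the block of colors of their sign. In both cases $ab$ is the first edge to be starred in every cone containing it. Therefore $V(\Sigma)=V(\Sigma')$.

For type (T2), make the colors of $a$ and $c$ consecutive. If their signs differ, they are placed where the two blocks meet. Let $B=V(a*\Gamma)$ and take the schedule whose sweep is $V(ac*\Gamma)$. Observe that $b=d+\delta$.

If the moves are starrings, then $b=\delta$ and $V(ab*\Gamma)=B*b$. Following the schedule, star the edge $pb$ whenever $p$ is to be moved. The result is the union of the sweep and $V(c*\Gamma)*b$, which is the corresponding part of $V(\Sigma')$.

If the moves are flops, consider sweeps of $B*d$ with one more entry in the schedule, which moves $d$ to $b$. Putting this entry first gives $V(abd*\Gamma)\cup V(abc*\Gamma)$. Putting it last gives $V(acd*\Gamma)\cup V(bcd*\Gamma)$. We carry it from the first place to the last by the flops (\ref{interchange}). Each flopped edge joins $b$ to a sum involving $a$. So the cones containing it lie in the star of $ab$, and we again have flops of the whole fan.

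In both cases, any two sums that are adjacent in a modified cone are adjacent in $V(ac*\Gamma)$. Hence they do not clash.
\end{proof}

\section{Cutting a path by a hyperplane}\label{Cutting}

\begin{theorem}\label{cutting}
Let $\Sigma_0,\dots,\Sigma_m$ be a path of size at most $N$, and let $h:\ZZ^n\to\ZZ$ be a surjective linear form with coefficients in $[-N,N]$. Then $\Sigma_0$ and $\Sigma_m$ are joined by a path of size $N^{O(1)}$ which is a concatenation of three paths:
\begin{enumerate}[\rm(i)]
\item a path of refinements of $\Sigma_0$;
\item a path of fans, each refining some $\Sigma_t$, on whose cones $h$ does not change sign;
\item a path of refinements of $\Sigma_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Lambda_i=h^{-1}(2^i\ZZ)$. The weight of a $\Lambda_i$-smooth fan will be measured by $h/2^i$.

\medskip\noindent\emph{Lowering the weight.} Consider a nonempty chain of rounds between $\Lambda_i$-smooth fans of weight at most $\omega$, such that the two fans of each round refine a common $\Sigma_t$. The given path is such a chain for $i=0$, after adding an empty round if $m=0$. We modify the chain in three steps.

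First, apply Lemma \ref{bounded} to each round, over its coarser fan. This replaces the ends of the chain by their second barycentric subdivisions. Every new round is a square round with at most $5(\kappa+1)$ colors. The weight is at most $(n\kappa)^2\omega$, since a new edge lies in an old cone and its ends have coefficients at most $\kappa$ there.

Second, apply Proposition \ref{halving} to the whole chain $T$ times in succession, where $T=T(n)$ is fixed so that $2^T\ge4(n\kappa)^2$.

Third, split all flops. This at most doubles the weight.

The outcome is a chain of the same kind for $\Lambda_{i+T}$, of weight at most $\omega/2$. Its length and norms have grown by a factor depending only on $n$. The first step needs no bound on the number of colors, so this factor is the same at every repetition.

Weights are integers, and initially $\omega\le(nN^2)^2$. After $O(\log N)$ repetitions we therefore reach a chain of $\Lambda_k$-smooth fans of weight $0$, with $k=O(\log N)$, whose length and norms are $N^{O(1)}$. Its ends are obtained from $\Sigma_0$ and $\Sigma_m$ by $O(\log N)$ operations $\sd$ and $V$.

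Attaching these two sequences, we get a sequence of fans from $\Sigma_0$ to $\Sigma_m$ with three parts as in (i)--(iii). Along it the lattice descends from $\Lambda_0$ to $\Lambda_k$ and then ascends back. Any two neighbors differ by a round or by an operation $V$.

\medskip\noindent\emph{Restoring the lattice.} Let $\Theta$ be $\Lambda_k$-smooth, $k\ge1$. Since $\Lambda_k$ has index $2$ in $\Lambda_{k-1}$, a cone $\tau\in\Theta$ has at most one nonzero face $\rho$ with $b_\rho/2\in\Lambda_{k-1}$. It has one exactly when the two lattices differ on $\RR\tau$. Starring all such faces gives a $\Lambda_{k-1}$-smooth fan $U(\Theta)$, with new generators $b_\rho/2$.

Replace every member $\Theta$ of the sequence whose lattice is $\Lambda_k$ by $U(\Theta)$. There are two kinds of gaps to fill.
\begin{enumerate}[\rm$\centerdot$]
\item If $\Theta'$ arises from $\Theta$ by a round of starrings in $\Lambda_k$, then $U(\Theta)$ and $U(\Theta')$ have complexity at most $n$ over $\Theta$.
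\item At each of the two places where the lattice changes, we have a $\Lambda_{k-1}$-smooth fan $\Theta$ next to $U(V(\Theta))$, which has complexity at most $2n$ over $\Theta$.
\end{enumerate}
By Lemma \ref{bounded}, each gap is filled by at most $\kappa+4n$ rounds through $\Lambda_{k-1}$-smooth refinements of $\Theta$.

The properties in (i)--(iii) pass to refinements. So we have lowered $k$ by one and multiplied the length and the norms by a constant. After $k$ such steps all fans are $\ZZ^n$-smooth, and the length and norms are still $N^{O(1)}$.
\end{proof}

\section{The diagonal}\label{Diagonal}

From now on a path is \emph{short} if its size is $N^{O(1)}$, where $N$ bounds the norms of the given fans and the sizes of the given paths. Shortness is preserved when constructions are nested to a depth bounded in terms of $n$, and when $N^{O(1)}$ paths are concatenated. Only these two operations will occur.

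\subsection{Overlays}
Identify the diagonal $D\subset\RR^n\times\RR^n$ with $\RR^n$. A smooth fan $\Theta$ in $\RR^{2n}$ is \emph{adapted} if $D\cap|\Theta|$ is a union of its cones. These cones then form a smooth fan in $\RR^n$, the \emph{diagonal part} of $\Theta$. Smooth refinements of adapted fans are adapted.

\begin{lemma}\label{adapted}
\begin{enumerate}[\rm(a)]
\item Every smooth fan in $\RR^{2n}$ is joined to an adapted fan by a short path of its refinements.
\item A path with adapted ends can be replaced by a short path of adapted fans with the same ends, each member of which refines a member of the original path.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{cutting} with $h=x_1-y_1$, then apply it to the middle part with $h=x_2-y_2$, and so on. The last middle part consists of adapted fans. Everything before or after it refines an end of the original path or lies in an earlier middle part. In the latter case it refines an end of that middle part, and hence again an end of the original path. This proves (b), and a path of length $0$ gives (a).
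\end{proof}

Let $X,Y$ be smooth fans in $\RR^n$. An \emph{overlay} of $(X,Y)$ is the diagonal part of an adapted fan, given together with a path of refinements of $X\times Y$ joining that fan to $X\times Y$. The size of this path counts among the given data. An overlay has support $|X|\cap|Y|$, and each of its cones lies in a cone of $X$ and in a cone of $Y$. The notion is symmetric in $X$ and $Y$. We record three facts.
\begin{enumerate}[\rm(O1)]
\item Overlays with short paths exist, by Lemma \ref{adapted}(a).
\item For subfans $X'\subset X$ and $Y'\subset Y$, an overlay of $(X,Y)$ restricts to an overlay of $(X',Y')$.
\item $X$ is an overlay of $(X,X)$, with a short path. Indeed, star in $X\times X$ the pairwise disjoint edges $\{(u,0),(0,u)\}$, where $u$ runs through the generators of $X$.
\end{enumerate}

\begin{lemma}\label{overlay}
\begin{enumerate}[\rm(a)]
\item Given a path from $Y$ to $Y'$, any overlays of $(X,Y)$ and $(X,Y')$ are joined by a short path, all of whose cones lie in cones of $X$.
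\item Given a path from $X$ to $Y$, there is a common smooth refinement of $X$ and $Y$ which is joined to $X$ by a short path of refinements of $X$, and to $Y$ by a short path of refinements of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two adapted fans are joined by a path through $X\times Y$ and $X\times Y'$. Every cone occurring in it lies in $\tau\times\RR^n$ for some $\tau\in X$. Apply Lemma \ref{adapted}(b) and restrict to $D$.

(b) Take an overlay of $(X,Y)$ as in (O1). By (a) and (O3), it is joined in the required way to $X$ and, symmetrically, to $Y$.
\end{proof}

\subsection{Gluing}
Paths constructed in different cones of a fan need not agree on common faces. Lemma \ref{overlay}(b) allows us to combine them nevertheless.

\begin{lemma}\label{gluing}
Let $Z$ be a smooth refinement of a smooth fan $X$. Assume that for every $\tau\in X$ we are given a path from $Z|_\tau$ to $\tau$. Then $Z$ and $X$ are joined by a short path.
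\end{lemma}

\begin{proof}
Let $X^k$ be the subfan of cones of dimension at most $k$, and let $Z^k$ be the restriction of $Z$ to $|X^k|$. A smooth refinement $S$ of $X^k$ extends to a refinement $E_k(S)$ of $X$: in the order of increasing dimension, subdivide each cone $\tau$ of dimension greater than $k$ by joining $b_\tau$ to the subdivision of $\partial\tau$. The extension is smooth because $b_\tau$ has lattice distance $1$ from every facet of $\tau$, and $E_k$ takes paths to paths. Since $E_n(Z^n)=Z$ and $E_1(Z^1)=\sd X$, it suffices to join $E_k(Z^k)$ to $E_{k-1}(Z^{k-1})$ for $k\ge2$.

For this we replace $Z|_\tau$ by $b_\tau*Z|_{\partial\tau}$ for the $k$-cones $\tau$, one at a time, by short paths of refinements of $X^k$. Restrict the given path for $\tau$ to $\partial\tau$ and join it with $b_\tau$. This gives a path from $b_\tau*Z|_{\partial\tau}$ to the starring of $\tau$. Hence $Z|_\tau$ and $b_\tau*Z|_{\partial\tau}$ are joined by a short path. By Lemma \ref{overlay}(b), we can choose such a path $(\Theta_j)$ so that every $\Theta_j|_{\partial\tau}$ refines $Z|_{\partial\tau}$.

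Let $S$ be the current refinement of $X^k$. Each cone of $S$ not contained in $\tau$ has the form $\rho'*\rho''$, where $\rho'\in Z|_{\partial\tau}$ is its intersection with $\tau$. Subdivide it as $(\Theta_j|_{\rho'})*\rho''$. This extends $(\Theta_j)$ to a path of refinements of $X^k$, at the end of which nothing outside $\tau$ has changed. Concatenating over all $\tau$ and $k$ proves the lemma.
\end{proof}

\section{The length of factorizations}\label{Length}

An \emph{orthant fan} is the complete fan whose maximal cones are spanned by $\pm u_1,\dots,\pm u_n$, with all choices of signs, for a basis $u_1,\dots,u_n$ of $\ZZ^n$. The orthant fan of the standard basis is denoted by $O_n$.

\begin{lemma}\label{orthant}
Every smooth cone $\tau$ belongs to an orthant fan $O_\tau$ which is joined to $O_n$ by a short path.
\end{lemma}

\begin{proof}
Replacing $u_1$ by $u_1+u_2$ takes four steps: insert $\pm(u_1+u_2)$ by starrings and remove $\pm u_1$ by inverse starrings. Permutations and sign changes do not affect the fan.

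The coordinate matrix of the generators of $\tau$ is reduced to a part of the identity matrix by $O(n^2)$ runs of the subtractive Euclidean algorithm on pairs of rows, including the runs that clear entries against a pivot $1$. A run on two integers bounded by $M$ has $O(M)$ steps, and its accumulated matrices have entries bounded by $M$. So we reach a basis containing the generators of $\tau$ in polynomially many steps, through bases of polynomial norm.
\end{proof}

\begin{lemma}\label{local}
Let $Y'$ be a common subfan of smooth fans $Y$ and $S$, and assume that a path from $S$ to $O_n$ is given. Then, for a smooth cone $\tau\subset|Y'|$, every overlay $Z$ of $(\tau,Y)$ is joined to $\tau$ by a short path.
\end{lemma}

\begin{proof}
Choose overlays $Z_1$ of $(\tau,S)$ and $Z_2$ of $(\tau,O_\tau)$ as in (O1). By (O2) and (O3), both $Z$ and $Z_1$ are overlays of $(\tau,Y')$, and both $Z_2$ and $\tau$ are overlays of $(\tau,\tau)$. Also, $S$ is joined to $O_\tau$ by a short path. Three applications of Lemma \ref{overlay}(a) join $Z$ to $Z_1$, then to $Z_2$, and then to $\tau$.
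\end{proof}

\begin{theorem}\label{main}
For every $n$ there is a constant $C(n)$ with the following property. Let $X,Y$ be smooth fans in $\RR^n$ with the same support and of norm at most $H$, where $H\ge2$. Then there are smooth fans
$$
X=\Sigma_0,\ \Sigma_1,\ \dots,\ \Sigma_m=Y,\qquad m\le H^{C(n)},
$$
of norm at most $H^{C(n)}$, such that any two consecutive ones differ by the starring of an edge. Moreover, for some $t$ the fans $\Sigma_0,\dots,\Sigma_t$ refine $X$ and the fans $\Sigma_t,\dots,\Sigma_m$ refine $Y$.
\end{theorem}

In geometric terms, over any field, the birational map between the corresponding toric varieties is a composite of at most $H^{C(n)}$ blowups and blowdowns along smooth invariant centers of codimension $2$.

\begin{proof}
It is enough to find a short path from $X$ to $Y$. The other assertions then follow from Lemma \ref{overlay}(b) and Proposition \ref{known}(c).

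\medskip\noindent\emph{Complete fans.} We show by induction on $n$ that a complete smooth fan $Y$ is joined to $O_n$ by a short path. For $n=1$ the two fans coincide.

Let $n\ge2$. For a generator $u$ of $Y$ with link $\Gamma$, consider the complete smooth fan
$$
S_u=(u*\Gamma)\cup((-u)*\Gamma).
$$
A generator $w$ of $\Gamma$ can be replaced by $w+u$ in two steps: star $uw$, and then remove $w=(w+u)+(-u)$. Use Lemma \ref{orthant} to complete $u$ to a basis. By polynomially many such replacements and their inverses, we move $\Gamma$ into the span of the other basis vectors. The fan is now the product of $O_1$ and a complete smooth fan in dimension $n-1$. By the induction hypothesis and Lemma \ref{orthant}, $S_u$ is joined to $O_n$ by a short path.

Next we construct a fan with small cones. Put $R=2n\cdot n!\,H^n$. The planar Farey fan, generated by all primitive vectors in $[-R,R]^2$, is obtained from $O_2$ by starrings. For $i<j$, let $F_{ij}$ be the product of this fan in the coordinates $i,j$ with $O_{n-2}$ in the others. Each $F_{ij}$ is joined to $O_n$ by a short path. At most $\binom n2$ applications of Lemma \ref{overlay}(b) give a common smooth refinement $F$ of all $F_{ij}$, joined to $O_n$ by a short path.

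We claim that every nonzero $\tau\in F$ lies in the star of a generator of $Y$. One coordinate $x_i$ has the largest absolute value throughout $\tau$, and each ratio $x_j/x_i$ varies on $\tau$ by at most $1/R$. So the set $\{x\in\tau:\|x\|_\infty=1\}$ has diameter at most $1/R$ in the maximum norm. Pick a point $x$ of this set. Write $x=\sum_u\lambda_u(x)u$, where $\lambda_u$ is linear on the cones of $Y$, equals $1$ at $u$, and vanishes at the other generators. For some $u$ we have $\lambda_u(x)\ge1/(nH)$. By Cramer's rule, $\lambda_u$ has Lipschitz constant at most $n!\,H^{n-1}$. By the choice of $R$, it is positive on $\tau\setminus\{0\}$, which proves the claim.

Now let $Z$ be an overlay of $(F,Y)$ as in (O1). For $\tau\in F$, apply Lemma \ref{local} with $Y'$ the star of $u$ and $S=S_u$. It joins $Z|_\tau$ to $\tau$ by a short path. For $\sigma\in Y$, the fan $Z|_\sigma$ is an overlay of $(\sigma,F)$. The same lemma, with all three fans equal to $F$, joins it to $\sigma$ by a short path. By Lemma \ref{gluing}, $Z$ is joined by short paths to both $F$ and $Y$. This completes the induction.

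\medskip\noindent\emph{Arbitrary support.} Let $Z$ be an overlay of $(X,Y)$ as in (O1), and let $\tau$ be a cone of $X$ or $Y$. Extend $Z|_\tau$ to a smooth refinement $O'$ of $O_\tau$ by joins with the generators outside $\tau$. By the complete case and Lemma \ref{overlay}(b), the fans $O'$ and $O_\tau$ are joined by a short path of refinements of $O_\tau$. Its restriction to $\tau$ joins $Z|_\tau$ to $\tau$. Lemma \ref{gluing} now joins $Z$ to both $X$ and $Y$ by short paths.
\end{proof}

\begin{remark}\label{lower}
(a) Necessarily $C(n)\ge n-1$. Cut $\RR^{n-1}$ by the hyperplanes $x_i=j$ for the integers $|j|\le H$. Each region is the product of a unit cube and an orthant. Triangulate the cubes in the standard way, place the decomposition at height $1$ in $\RR^n$, and take the closed cones over it. Adding $(-\e_n)*O_{n-1}$ gives a complete smooth fan of norm $H$. It has $(2H+1)^{n-1}-1$ more rays than $O_n$, and one step changes the number of rays by at most one.

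(b) The bound cannot be replaced by a polynomial in $\log H$ and the number of cones. For $n=2$, one step changes the largest absolute value of the self-intersection number of an invariant curve by at most $1$. So the fan of the Hirzebruch surface $\mathbb F_H$ is at least $H$ steps away from $O_2$.
\end{remark}

Our proof gives no useful value of $C(n)$, because the constant in Lemma \ref{bounded} comes from a finiteness argument. It may also subdivide, temporarily, cones common to $X$ and $Y$, and it does not keep track of projectivity.

\begin{question}
Can one take $C(n)$ polynomial in $n$? Can a factorization of polynomial length be chosen to leave the common cones of $X$ and $Y$ intact, and to consist of projective fans when $X$ and $Y$ are projective?
\end{question}

\end{document}
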